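\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A moment formula for the redundancy principle in heterogeneous populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many biological responses begin when the first of $N$ searchers reaches a target $m$ steps away. For random walkers with heterogeneous jump rates, the known $N^{-1/m}$ law for this minimum first passage time (FPT) takes $N\to\infty$ at fixed $m$. We derive a formula for the minimum FPT in terms of the moments of the jump rate and prove that it is asymptotically exact for large $N$ and $m$, whatever their relative size. It covers bounded, gamma and Weibull-type rates, with or without a reflecting boundary. For gamma rates the minimum FPT is proportional to $1/(N^{1/m}-1)$, so the power law requires $\ln N\gg m$. In this case we also obtain the full distribution with an error uniform in $m$, show that the gain over an unbiased homogeneous population grows linearly with $m$, and determine how persistent the rates must be for this gain to be retained.
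\end{abstract}

\maketitle

Fertilization and calcium signaling in dendritic spines are both triggered by the earliest arrivals from a large pool of searchers \cite{meerson,schuss}. The redundancy principle holds that the apparent waste buys speed. The relevant timescale is then the minimum first passage time (FPT), $\tau_N=\min\{T_1,\dots,T_N\}$, of $N$ searchers with arrival times $T_i$.

For identical searchers the theory is well developed. Diffusion gives $\tau_N\propto1/\ln N$ \cite{weiss,lawleyuni}, whereas a Markov jump process that needs $m$ steps to reach its target gives a Weibull law with $\tau_N\propto N^{-1/m}$ \cite{lawleynet}. Which large-$N$ law applies depends on the other parameters of the problem \cite{madrid,grebenkov,lawley26}. Joint limits have accordingly been studied for identical rare events \cite{maclaurin} and for walkers in a shared random environment \cite{hass}.

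Less is known when the searchers differ from one another. Sposini \emph{et al.}~\cite{sposini} showed that random diffusivities can shorten the minimum FPT by orders of magnitude. Fedotov, Fears and Han \cite{ffh} introduced lattice walkers with gamma distributed forward and backward rates. They expressed the FPT density as an exact series and, for $N=m=50$, found a tenfold gain over a homogeneous population with the same mean rates. For $N\to\infty$ at fixed $m$ they obtained the scale $(NC_{\rm het})^{-1/m}$, with an explicit constant $C_{\rm het}$. They left reflecting boundaries and time-dependent rates as open problems. Time-dependent rates have since been analyzed for a single unbiased walker \cite{levit}.

The limit of fixed $m$ is, however, far from the biological regime. Even $N=10^7$ gives $\ln N\approx16$, which is smaller than the number of steps a motor protein takes over one micrometer. One needs a law that holds for every ratio of $\ln N$ to $m$ and that is not tied to one rate distribution.

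In this paper, we prove such a law. The constant $C_{\rm het}$ turns out to be the last member, $C_m$, of a family $C_s$ built from the moments of the forward rate, and $\tau_N$ is found by optimizing over $s$. We use this formula to determine the gain from heterogeneity and the jump rate of the winner. For the model of Ref.~\cite{ffh} we also find the distribution of $\tau_N$ uniformly in $m$, and the effect of a reflecting boundary and of rate renewal. The proofs combine two classical tools, moment bounds \cite{philips} and Cram\'er's change of measure \cite{dembo}, in estimates that are uniform in $m$.

Each walker starts at the origin of $\mathbb Z$ and obeys
\begin{equation}\label{master}
\frac{\partial p}{\partial t}=\gamma_+p(k-1,t)+\gamma_-p(k+1,t)-(\gamma_++\gamma_-)p(k,t).
\end{equation}
The walkers are independent, and each draws its pair $\gamma_+>0$, $\gamma_-\ge0$ from a joint distribution that does not depend on $N$ or $m$. The target is at $k=m$. We write $A\simeq B$ if $A/B\to1$, in probability when the ratio is random, along \emph{every} sequence with $N\to\infty$ and $m\to\infty$.

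Two features of the population enter the result. The first is the set of moments $M_s=\E[\gamma_+^s]$, which we assume finite for all real $s>0$. The second is the best available bias, measured by the essential infimum $\rho$ of $\gamma_-/\gamma_+$. Let $\Prob_s$ be the distribution of the rates reweighted by $\gamma_+^s/M_s$, which favors fast walkers. We make two assumptions.

(i) $M_sM_{s+2}/M_{s+1}^2\to1$ as $s\to\infty$. Equivalently, the relative variance of $\gamma_+$ under $\Prob_s$ vanishes.

(ii) Either $\gamma_-=\gamma_+$ for all walkers, or $\rho<1$ and $\liminf_{s\to\infty}\Prob_s\{\gamma_-\le\hat\rho\gamma_+\}>0$ for every $\hat\rho>\rho$.

Assumption (ii) says that being fast does not prevent a walker from being well directed. For $\rho<1$ it holds automatically if $\gamma_+$ and $\gamma_-$ are independent, or if the total rate $\gamma=\gamma_++\gamma_-$ and the bias $q=\gamma_+/\gamma$ are independent. Define
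\begin{gather}
\psi(\theta)=e^\theta-1+\rho(e^{-\theta}-1),\notag\\
W_s=\sup_{\theta>0}e^{-m\theta}\psi(\theta)^s,\qquad
C_s=\frac{M_sW_s}{\Gamma(s+1)}.\label{defs}
\end{gather}
Our main result is that, under (i) and (ii),
\begin{equation}\label{main}
\tau_N\simeq t_N:=\max_{1\le s\le m}\,(NC_s)^{-1/s}
\end{equation}
(see Appendix). The same formula holds with a reflecting wall at any site $k\le0$, so confinement has no effect at leading order.

Since $W_m=1$, the endpoint $s=m$ gives $C_m=M_m/m!$. For gamma rates this is the constant $C_{\rm het}$ of Ref.~\cite{ffh}. The opposite end, $s\ll m$, contains the ballistic and diffusive laws. Assumption (i) cannot be relaxed to a larger limit: for every $\kappa>1$ there is a population with $M_sM_{s+2}/M_{s+1}^2=\kappa$ for which no deterministic $t_N$ satisfies $\tau_N\simeq t_N$ (see Appendix).

The maximization can be carried out whenever
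\begin{equation}\label{class}
M_s^{1/s}\sim v\,(s/e)^{\nu},\qquad s\to\infty,
\end{equation}
for some $v>0$ and $\nu\ge0$, a condition that implies (i). Bounded rates have $\nu=0$, with $v$ the upper end of their support. A tail $-\ln\Prob\{\gamma_+>x\}\sim\nu(x/v)^{1/\nu}$ gives \eqref{class} with $\nu>0$, so Gaussian tails have $\nu=1/2$ and exponential tails have $\nu=1$. Put $c=(\ln N)/m$ and $\chi=\psi/\psi'$, and let $\theta$ be the unique positive root of
\begin{equation}\label{saddle}
\theta-(1-\nu)\chi(\theta)=c.
\end{equation}
Then the minimum FPT and the forward rate of the first walker to arrive are
\begin{equation}\label{explicit}
\tau_N\simeq\frac{m}{v s^\nu\psi'(\theta)},\qquad
\gamma_+^{\rm win}\simeq vs^\nu,\qquad s=m\chi(\theta)
\end{equation}
(see Appendix). The limiting forms are
\begin{equation}\label{limits}
\tau_N\simeq\begin{cases}
\dfrac{m}{(1-\rho)v}\left(\dfrac{\nu}{\ln N}\right)^{\nu}, & c\to0,\ \rho<1,\\[2.5ex]
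\dfrac{m^2}{4v}\left(\dfrac{1+\nu}{\ln N}\right)^{1+\nu}, & c\to0,\ \rho=1,\\[2.5ex]
\dfrac1v\left(\dfrac me\right)^{1-\nu}N^{-1/m}, & c\to\infty,
\end{cases}
\end{equation}
with $0^0=1$. The second line is the classical diffusive law \cite{weiss} when $\nu=0$, and for $\nu>0$ it is the lattice counterpart of the acceleration found in Ref.~\cite{sposini}. The third line is the large-$m$ form of the power law of Refs.~\cite{lawleynet,ffh}. Equation~\eqref{explicit} covers these limits and the whole crossover between them.

We next specialize to the model of Ref.~\cite{ffh}, in which $\gamma_\pm$ are independent gamma variables with shapes $\alpha_\pm$ and means $\alpha_\pm/\beta$. Here $\rho=0$, $\nu=1$ and $v=1/\beta$. Hence $\theta=c$ and
\begin{equation}\label{gamma}
\tau_N\simeq\frac{\beta}{N^{1/m}-1},\qquad
\gamma_+^{\rm win}\simeq\frac m\beta\left(1-N^{-1/m}\right).
\end{equation}
Because $(NC_{\rm het})^{-1/m}\simeq\beta N^{-1/m}$, the power law captures only a fraction $1-N^{-1/m}$ of the true time. It is asymptotically correct if and only if $c\to\infty$. For $c\to0$ the law is instead $\tau_N\simeq\beta m/\ln N$, so a $1/\ln N$ decay occurs on the lattice without any continuum approximation. Equation~\eqref{gamma} also shows how exceptional the winner is. The largest forward rate in the population is $\simeq(\ln N)/\beta$, and the winner has a fraction $(1-e^{-c})/c$ of it. A distant target therefore selects one of the fastest walkers, while a near one is reached first by a slower walker with favorable waiting times.

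For this model we can go beyond leading order and allow $m$ to be small. As $N\to\infty$,
\begin{equation}\label{law}
\Prob\{\tau_N>t\}=\exp\!\left[-NK\Big(\frac{t}{\beta+t}\Big)^{m}\right]+O\!\left(\frac{\ln\ln N}{\ln N}\right)
\end{equation}
in the absence of a wall, where
\begin{equation}\label{K}
K=\frac{\Gamma(m+\alpha_+)}{\Gamma(\alpha_+)\,m!}\,
\frac{(1-N^{-1/m})^{\alpha_+-1}}{(1+N^{-1/m})^{\alpha_-}}.
\end{equation}
The error is uniform over all $t\ge0$ and all $m\ge1$, with a constant that depends only on $\alpha_\pm$ (see Appendix). Thus $m\ln(1+\beta/\tau_N)-\ln(NK)$ converges to a standard Gumbel variable at every distance. At fixed $m$, Eq.~\eqref{law} reduces to the Weibull law behind the asymptotics of Ref.~\cite{ffh}.

The difference matters at realistic sizes. Take the parameters of Ref.~\cite{ffh}, $\alpha_\pm=2$, $\beta=1$ and $m=50$, with $N=10^7$. The power-law estimate $\Gamma(1+1/m)(NC_{\rm het})^{-1/m}$ is $0.66$. The leading-order formula \eqref{gamma} gives $2.63$, and the median of \eqref{law} is $2.30$. Exact bounds show that $2<\tau_N\le2.5$ with probability above $0.8$ (see Appendix).

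We can now quantify the gain $R=\tau_N^{\rm hom}/\tau_N^{\rm het}$, since the homogeneous population with the same mean rates is the case $\nu=0$ of \eqref{explicit}. For $\alpha_+=\alpha_-$ it has $\rho=1$ and $v=\alpha_+/\beta$, which gives
\begin{equation}\label{gain}
R\simeq\frac{m}{\alpha_+}\varphi(c),\qquad
\varphi(c)=\frac{e^c-1}{2\sinh\vartheta},
\end{equation}
where $\vartheta-\tanh(\vartheta/2)=c$. The function $\varphi$ increases strictly from $1/4$ to $1/e$ (see Appendix). The gain is thus proportional to the distance and changes by less than a factor of $1.5$ over all large $N$. For $m=50$ and $\alpha_\pm=2$ its leading-order range is $6.25$ to $9.2$, comparable with the factor of ten found at $N=50$ \cite{ffh}.

This insensitivity to $N$ is special. If $\gamma_\pm$ are independent and identically distributed with tail index $\nu>0$, then \eqref{limits} gives $R\propto m(\ln N)^{\nu-1}$ for $c\to0$ and $R\propto m^\nu$ for $c\to\infty$. Redundancy therefore erodes the gain when the tail is lighter than exponential and amplifies it when the tail is heavier. The factor $m$ at small $c$ arises because heterogeneity turns a diffusive search into a ballistic one. It disappears if all walkers are unbiased, in which case $R\propto(\ln N)^\nu$. It also disappears if the average walker already drifts toward the target. Gamma rates with $\alpha_+>\alpha_-$ give $R\simeq\ln N/(\alpha_+-\alpha_-)$ for $c\to0$, whereas the power law would predict $m/(e\alpha_+)$.

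Finally, we ask how long a walker must keep its rates. Let each walker redraw both rates from the gamma distributions at the events of its own Poisson process of frequency $\omega$, which may depend on $N$ and $m$. The threshold frequency is
\begin{equation}\label{threshold}
\omega_c=\frac{4m}{\beta}\sinh^2\!\left(\frac{\ln N}{2m}\right).
\end{equation}
If $\omega/\omega_c\to0$, the minimum FPT in \eqref{gamma} is unchanged. If $\omega/\omega_c\to\infty$, it is longer by a factor that diverges in probability (see Appendix). The threshold exceeds the inverse search time by the large factor $m(1-N^{-1/m})$. A typical walker may thus renew its rates many times during the search at no cost, because a redundant population contains enough walkers that do not.

In summary, the minimum FPT of a heterogeneous population is fixed by the moments of its forward rate and by its best available bias. Within the class \eqref{class}, only the three numbers $v$, $\nu$ and $\rho$ remain. This suggests that predictions of response times from tracking data should be based on the upper tail of the measured rates, which a fit to the bulk may not capture.

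Our results are one dimensional and concern the distribution of $\tau_N$, since its mean can be infinite \cite{ffh}. The explicit error estimate and the renewal threshold are proved for gamma rates only. Lognormal and power-law rates violate our moment assumptions, and populations in which every walker drifts away from the target violate (ii). These cases require a separate analysis, as do interacting searchers \cite{bao}.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsection*{Single-walker estimates}

Throughout, $L=\ln N$, $T$ is the FPT of one walker, and $F(t)=\Prob\{T\le t\}$. Independence gives
\begin{equation}\label{union}
1-NF(t)\le\Prob\{\tau_N>t\}=[1-F(t)]^N\le e^{-NF(t)}.
\end{equation}

Let $U$ be the FPT of a walker with rates $(1,\rho)$, $0\le\rho\le1$, and no wall. The function $\psi$ increases from $0$ to $\infty$ on $\theta>0$. If $X(t)$ is the walker's position, the martingale $e^{\theta X(t)-t\psi(\theta)}$ is bounded up to time $U$, so optional stopping gives
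\begin{equation}\label{laplace}
\E\,e^{-\psi(\theta)U}=e^{-m\theta}.
\end{equation}
A wall at a site suppresses backward jumps from that site. Let $U_0$ be the FPT of the same walker with a wall at the origin. With $z=e^{-\theta}$, the function
\[
f(k)=z^{-k}+\frac{\rho z(1-z)}{1-\rho z}(\rho z)^k
\]
satisfies $f(1)-f(0)=\psi f(0)$ and, for $k\ge1$, $f(k+1)-f(k)+\rho[f(k-1)-f(k)]=\psi f(k)$. Optional stopping now gives $\E\,e^{-\psi U_0}=f(0)/f(m)\le2e^{-m\theta}$. Apply Markov's inequality with $\psi(\theta)=s/x$, and use $e^{-m\theta}\le W_s\psi^{-s}$. For $1\le s\le m$ this yields
\begin{equation}\label{chernoff}
\Prob\{U\le x\}\le W_s(ex/s)^s,
\end{equation}
and twice this bound for $U_0$.

Deleting backward jumps can only hasten arrival, as can inserting a wall or moving it toward the origin. After rescaling time by $\gamma_+$, we may therefore couple the walks so that $T\ge U_0/\gamma_+$ always, and $T\le U/\gamma_+$ whenever $\gamma_-\le\rho\gamma_+$. Here $U$ and $U_0$ are independent of the rates, and $T$ may be taken with or without a wall. For any set $\mathcal A$ of rates it follows that
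\begin{gather}
\Prob\{T\le t,\ \gamma_+\in\mathcal A\}\le2B_s(t)\,\Prob_s\{\gamma_+\in\mathcal A\},\label{upper}\\
B_s(t)=M_sW_s(et/s)^s.\notag
\end{gather}

For a bound in the other direction, note that
\[
\frac1{\chi(\theta)}=1+\frac1{e^\theta-1}+\frac{\rho}{e^\theta-\rho}.
\]
Hence $\chi$ increases from $0$ to $1$, and
\begin{equation}\label{chi}
\tanh\frac\theta2\le\chi\le\theta,\qquad
0<\chi'=1-\frac{\psi\psi''}{\psi'^2}<1.
\end{equation}
For $s<m$ the supremum defining $W_s$ is attained at the root $\theta_s$ of $m\chi(\theta_s)=s$. By \eqref{chi},
\begin{equation}\label{theta}
m\theta_s\le4s\qquad\text{if }m\ge2s.
\end{equation}
Put $x_s=s/\psi(\theta_s)=m/\psi'(\theta_s)$, which is continuous in $s$ and vanishes as $s\to m$. Reweight the law of $U$ by $e^{m\theta_s-\psi(\theta_s)U}$. Differentiating the logarithm of \eqref{laplace} with respect to $\psi$ shows that the new law has mean $x_s$ and variance $m\psi''/\psi'^3$. By \eqref{chi}, this variance is at most $x_s^2/s$. We apply Chebyshev's inequality to the event $|U-x_s|\le\delta x_s$ and undo the reweighting, to obtain
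\begin{equation}\label{tilt}
\Prob\{U\le(1+\delta)x_s\}\ge\Big(1-\frac1{\delta^2s}\Big)e^{(1-\delta)s-m\theta_s}.
\end{equation}

\subsection*{Moment formula}

We first show that the optimal $s$ diverges. Let $b(s)$ be any positive continuous function on $[1,\infty)$ that does not depend on $N$ or $m$, and let $s_*$ maximize $b(s)(NW_s)^{-1/s}$ on $[1,m]$. Suppose that $s_*\le S$ for a fixed $S$, and that $m\ge4S$. Choosing $\theta=1/m$ gives $W_{s_*}^{1/s_*}\ge\psi(1/m)/e$. In $\psi=e^\theta(1-e^{-\theta})(1-\rho e^{-\theta})$ the last two factors are concave and nonnegative. Together with \eqref{theta}, this gives
\[
W_{2S}^{1/(2S)}\le\psi(8S/m)\le e^2(8S)^2\psi(1/m).
\]
Comparing the values at $s_*$ and $2S$, we find
\[
N^{1/(2S)}\le e^3(8S)^2\max_{1\le s\le S}b(s)/b(2S),
\]
which fails for large $N$. Hence $s_*\to\infty$. Consequently, two functions $b$ whose ratio tends to one as $s\to\infty$ give asymptotically equal maxima. By Stirling's formula,
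\begin{equation}\label{tilde}
t_N\simeq\tilde t_N:=\max_{1\le s\le m}\frac se\,(NM_sW_s)^{-1/s}.
\end{equation}
By construction $NB_s(\tilde t_N)\ge1$ for all $s\in[1,m]$, with equality at the maximizer $s_*$.

Fix $0<\varepsilon<1$. Equation~\eqref{upper} gives
\begin{equation}\label{early}
NF(e^{-\varepsilon}\tilde t_N)\le2e^{-\varepsilon s_*}\to0.
\end{equation}

For the matching bound, suppose first that $\liminf_s\Prob_s\{\gamma_-\le\rho\gamma_+\}=4a>0$. This includes the case $\gamma_-=\gamma_+$. Let $\delta=\varepsilon/4$, and let $r_s=M_{s+1}/M_s$ be the mean of $\gamma_+$ under $\Prob_s$. Consider the event
\[
G=\{|\gamma_+-r_s|\le\delta r_s,\ \gamma_-\le\rho\gamma_+\}.
\]
By (i) and Chebyshev's inequality, if $S$ is large enough then $\Prob_s(G)\ge2a$ and $\delta^2s\ge2$ for all $s\ge S$. Undoing the weight $\gamma_+^s/M_s$ gives $\Prob(G)\ge2aM_sr_s^{-s}e^{-\delta s}$. On $G$ we have $T\le U/[(1-\delta)r_s]$. Put $\sigma_s=x_s/r_s$. Since $(1+\delta)/(1-\delta)\le e^\varepsilon$, Eq.~\eqref{tilt} yields, for $S\le s<m$,
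\begin{align}
F(e^\varepsilon\sigma_s)&\ge aM_sr_s^{-s}e^{(1-2\delta)s-m\theta_s}\notag\\
&=a\,e^{-\varepsilon s/2}B_s(\sigma_s).\label{lower}
\end{align}

Let $t=e^\varepsilon\tilde t_N$ and $m\ge2S$. If $\sigma_S\le t$, the first line of \eqref{lower} and \eqref{theta} give $F(e^\varepsilon t)\ge aM_Sr_S^{-S}e^{-4S}$, a positive constant independent of $N$ and $m$. If $\sigma_S>t$, then $\sigma_s=t$ for some $s\in(S,m)$, because $\sigma_s$ is continuous and vanishes as $s\to m$. As $NB_s(t)\ge e^{\varepsilon s}$, the second line then gives $NF(e^\varepsilon t)\ge ae^{\varepsilon S/2}$. Together the two cases show that $\liminf NF(e^\varepsilon t)\ge ae^{\varepsilon S/2}$. Since $S$ can be taken arbitrarily large,
\begin{equation}\label{late}
NF(e^{2\varepsilon}\tilde t_N)\to\infty.
\end{equation}

The derivation of \eqref{late} did not use that $\rho$ is the essential infimum. In the general case of (ii) it therefore applies with any $\hat\rho\in(\rho,1)$ in place of $\rho$. This replacement multiplies $\psi$ by at least $(1-\hat\rho)/(1-\rho)$, and hence $\tilde t_N$ by at most $(1-\rho)/(1-\hat\rho)$. That factor is arbitrarily close to one, so \eqref{late} again holds for every $\varepsilon$. Equations~\eqref{union}, \eqref{early} and \eqref{late} prove \eqref{main}, with or without a wall.

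\subsection*{Scope of the assumptions}

If $\gamma_\pm$ are independent, then $\Prob\{\gamma_-\le\hat\rho\gamma_+\mid\gamma_+\}$ is nondecreasing in $\gamma_+$, and the increasing weight $\gamma_+^s$ cannot lower its mean. If $\gamma$ and $q$ are independent, the same holds for the event $q\ge1/(1+\hat\rho)$ and the weight $q^s$. In both cases $\Prob_s\{\gamma_-\le\hat\rho\gamma_+\}\ge\Prob\{\gamma_-\le\hat\rho\gamma_+\}>0$, as required by (ii).

To see that the limit in (i) cannot be raised, take $\gamma_-=0$ and $\Prob\{\gamma_+=\kappa^j\}\propto\kappa^{-j^2/2}$ for $j\in\mathbb Z$. Shifting $j$ by one gives $M_{s+1}=\kappa^{s+1/2}M_s$, so the ratio in (i) equals $\kappa$. Let $N=\lceil1/\Prob\{\gamma_+\ge\kappa^j\}\rceil$ and $m=N^2$, with $j\to\infty$. Each $\gamma_{+,i}T_i$ has mean and variance $m$. Chebyshev's inequality and a union bound show that $\tau_N\max_i\gamma_{+,i}/m\to1$ in probability. The largest rate is at least $\kappa^j$ with limiting probability $1-1/e$, and at most $\kappa^{j-1}$ otherwise. No deterministic sequence is therefore asymptotic to $\tau_N$.

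\subsection*{Explicit solution and winning rate}

For bounded rates, \eqref{class} is the convergence of $L^s$ norms to the essential supremum. For Weibull-type tails it follows from $M_s=\int_0^\infty sx^{s-1}\Prob\{\gamma_+>x\}dx$. Indeed, at large $x$ the tail lies between $\exp[-(1\pm\delta)\nu(x/v)^{1/\nu}]$, and these functions have moments $v^s[(1\pm\delta)\nu]^{-\nu s}\Gamma(1+\nu s)$.

For fixed $|h|<1$, Eq.~\eqref{class} gives
\begin{equation}\label{ratio}
\frac{M_{(1+h)s}}{M_s}=(vs^\nu)^{hs}e^{\nu s[(1+h)\ln(1+h)-h]+o(s)},
\end{equation}
where the square bracket is $O(h^2)$. Since $\ln M_s$ is convex, $\ln r_s$ lies between its chord slopes over $[(1-h)s,s]$ and $[s,(1+h)s]$ once $hs\ge1$. Letting $s\to\infty$ and then $h\downarrow0$ gives $r_s\sim vs^\nu$. Thus $r_{s+1}/r_s\to1$, which is (i).

As shown before \eqref{tilde}, we may now take $b(s)=(s/e)^{1-\nu}/v$. The logarithm of the function to be maximized is
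\[
(1-\nu)(\ln s-1)-\ln[v\psi(\theta_s)]+\frac{m\theta_s-L}{s}.
\]
This expression is stationary in $\theta_s$, so its derivative in $s$ is $ms^{-2}[c-\theta_s+(1-\nu)\chi(\theta_s)]$. By \eqref{chi}, $\theta-(1-\nu)\chi(\theta)$ increases from $0$ to $\infty$. The unique maximum on $(0,m)$ is therefore given by \eqref{saddle}. Equation~\eqref{chi} also gives $\theta\ge c/(1+\nu)$, so that $s\ge m\tanh[c/(2+2\nu)]\to\infty$ and the maximum eventually lies in $[1,m]$. There $(m\theta-L)/s=1-\nu$, and the maximal value is
\[
t_0=\frac{s^{1-\nu}}{v\psi(\theta)}=\frac{m}{vs^\nu\psi'(\theta)}.
\]
This proves the first part of \eqref{explicit}. At this $s$, Eq.~\eqref{class} gives $NB_s(t_0)=e^{o(s)}$.

For the winning rate, fix $\delta>0$ and let $\mathcal A$ be the complement of $[e^{-\delta}vs^\nu,e^\delta vs^\nu]$. Apply Markov's inequality to $\gamma_+^{hs}$ under $\Prob_s$, using \eqref{ratio} with small $h$ of either sign. This gives $\Prob_s\{\gamma_+\in\mathcal A\}\le e^{-\eta s}$ for some $\eta>0$ and all large $s$. By \eqref{upper},
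\[
\Prob\{\gamma_+^{\rm win}\in\mathcal A\}\le\Prob\{\tau_N>e^{\eta/2}t_0\}+2e^{-\eta s/2+o(s)}\to0.
\]

Equation~\eqref{limits} follows by expanding \eqref{saddle}. As $\theta\to0$, we have $\chi\sim\theta$ and $\psi'\to1-\rho$ if $\rho<1$, while $\chi\sim\theta/2$ and $\psi'\sim2\theta$ if $\rho=1$. As $\theta\to\infty$, we have $\chi\to1$ and $\psi'\sim e^\theta$.

In \eqref{gain}, $\vartheta\sim2c$ as $c\to0$ and $\vartheta-c\to1$ as $c\to\infty$, which gives the limits $1/4$ and $1/e$. With $w=\tanh(\vartheta/2)$,
\[
\frac{d\ln\varphi}{d\vartheta}=\Big(\frac{w}{1-e^{-c}}-1\Big)\coth\vartheta.
\]
This is positive because $e^{-c}=e^w(1-w)/(1+w)>1-w$.

\subsection*{Uniform distribution law for gamma rates}

For fixed rates and no wall, Kendall's identity \cite{kendall} states that the FPT density is $(m/t)p(m,t)$. It is linear in $p$, so it also holds for the average $\bar p$ over the rates. Put $u=t/(\beta+t)=e^{-y/m}$ and $A_n^\pm=\Gamma(n+\alpha_\pm)/[\Gamma(\alpha_\pm)n!]$. The numbers of forward and backward jumps by time $t$ are independent and negative binomial, with probabilities $A_n^\pm u^n(1-u)^{\alpha_\pm}$. Since $dy=-m(1-u)\,dt/t$, summing over the number of backward jumps gives
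\begin{equation}\label{density}
-\frac{dF}{dy}=\frac{\bar p(m,t)}{1-u}=K(y)e^{-y}\,\E\!\left[\frac{A^+_{m+J}}{A^+_m}\right].
\end{equation}
Here $\Prob\{J=j\}=A_j^-u^{2j}(1-u^2)^{\alpha_-}$ and
\[
K(y)=A_m^+(1-u)^{\alpha_+-1}(1+u)^{-\alpha_-},
\]
so that the constant in \eqref{K} is $K(L)$. All implied constants below depend only on $\alpha_\pm$.

Let $\mu=|\alpha_+-1|$. The ratio $A^+_{m+j}/A^+_m=\prod_{i=1}^j[1+(\alpha_+-1)/(m+i)]$ differs from one by at most $e^{\mu j/m}-1$. For $2y>\mu$, the concavity of $1-e^{-x}$ gives
\[
\E\,e^{\mu J/m}=\left[\frac{1-e^{-2y/m}}{1-e^{-(2y-\mu)/m}}\right]^{\alpha_-}\le\left[\frac{2y}{2y-\mu}\right]^{\alpha_-}.
\]
The expectation in \eqref{density} is therefore $1+O(1/y)$ for large $y$, uniformly in $m$. Moreover,
\begin{equation}\label{slow}
\left|\frac{d\ln K}{dy}\right|\le\frac{\mu+\alpha_-}{m(e^{y/m}-1)}\le\frac{\mu+\alpha_-}{y}.
\end{equation}
Hence $dF/dy=[1+O(1/y)]\,d[K(y)e^{-y}]/dy$. Integrating from $y$ to $\infty$ gives
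\begin{equation}\label{tail}
F=K(y)e^{-y}[1+O(1/y)].
\end{equation}

Next, $A_m^+/m^{\alpha_+-1}$ is bounded away from $0$ and $\infty$, and $1-1/e\le m(1-e^{-L/m})\le L$ for $L\ge1$. Thus $\ln K(L)=O(\ln L)$. Put $\lambda=NK(L)e^{-y}$, which is the exponent in \eqref{law}. In the window $1/L\le\lambda\le L$ we have $y=L+O(\ln L)$. There, \eqref{slow} and \eqref{tail} give $F=O(L/N)$ and
\[
-N\ln(1-F)=\lambda\,[1+O(\ln L/L)].
\]
Since $\lambda e^{-\lambda/2}$ is bounded, $(1-F)^N=e^{-\lambda}+O(\ln L/L)$ in the window. Both $(1-F)^N$ and $e^{-\lambda}$ are monotone in $t$, and at the two ends of the window they are within $O(\ln L/L)$ of $1$ and of $0$, respectively. The estimate therefore extends to all $t$, which proves \eqref{law}.

For $\alpha_\pm=2$ we have $A_n^+=n+1$ and $\E J=2u^2/(1-u^2)$. Equation~\eqref{density} then integrates to
\[
F=\frac{mu^m(1-u)}{(1+u)^2}+\int_0^u mx^{m-1}\frac{1+3x}{(1+x)^3}\,dx,
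\]
and the integral lies between $u^m/2$ and $u^m$. For $m=50$, $\beta=1$ and $N=10^7$,
\begin{align*}
NF(2)&\le7\times10^7\,(2/3)^{50}<0.11,\\
NF(2.5)&\ge\tfrac{193}{36}\times10^7\,(5/7)^{50}>2.64.
\end{align*}
By \eqref{union}, $\Prob\{2<\tau_N\le2.5\}>1-0.11-e^{-2.64}>0.8$.

\subsection*{Renewal threshold}

For gamma rates, $\rho=0$, $t_0=\beta/(e^c-1)$ and $s=m(1-e^{-c})$, so that $\omega_c=s/t_0$. Let $F_\omega$ be the FPT distribution with renewal. Given the history of the rates, the number of forward jumps by time $t$ is Poisson with mean $\Lambda=\int_0^t\gamma_+(t')dt'$. Arrival requires at least $m$ of them. With $\|\cdot\|_s$ the $L^s$ norm, \eqref{chernoff} and $NB_s(t_0)=e^{o(s)}$ give
\begin{equation}\label{renew}
NF_\omega(t)\le NW_s\Big(\frac es\Big)^s\E\Lambda^s
=e^{o(s)}\left[\frac{\|\Lambda\|_s}{t_0M_s^{1/s}}\right]^s.
\end{equation}
Minkowski's inequality gives $\|\Lambda\|_s\le tM_s^{1/s}$. Hence $NF_\omega(e^{-\varepsilon}t_0)\to0$ for every $\omega$, and renewal never shortens the search at leading order.

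Suppose that $\omega/\omega_c\to0$, and let $t=e^\varepsilon t_0$. A walker keeps its initial rates up to time $t$ with probability $e^{-\omega t}$. Thus $NF_\omega(t)\ge N'F(t)$ with $N'=\lfloor Ne^{-\omega t}\rfloor$. Because $\omega t=o(s)$ and $s\le L$, we have $N'\to\infty$ and $\ln(N/N')=o(s)$. Also $\partial\ln t_0/\partial L=-1/s$ and $0<\partial s/\partial L\le1$, so replacing $N$ by $N'$ changes $t_0$ by a factor $1+o(1)$. Equation~\eqref{late}, applied to $N'$, gives $N'F(t)\to\infty$. Therefore $\tau_N\simeq t_0$.

Suppose instead that $\omega/\omega_c\to\infty$, and let $t$ be any fixed multiple of $t_0$. The renewals cut $[0,t]$ into intervals of lengths $\ell_i$, the longest being $\ell$. Conditionally on these lengths,
\[
\E\,e^{\beta\Lambda/(2\ell)}=\prod_i\Big(1-\frac{\ell_i}{2\ell}\Big)^{-\alpha_+}\le e^{\alpha_+t/\ell}.
\]
By Markov's inequality, $\beta\Lambda$ is stochastically smaller than $2\alpha_+t+2\ell Z$, where $Z$ is a unit exponential variable independent of $\ell$. As $\|Z\|_s\le s$,
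\[
\beta\|\Lambda\|_s\le2\alpha_+t+2s\|\ell\|_s.
\]
Divide $[0,t]$ into $n$ equal cells. If $\ell>2t/n$, some cell contains no renewal, which has probability at most $ne^{-\omega t/n}$. Thus
\[
\|\ell\|_s/t\le2/n+n^{1/s}e^{-\omega t/(ns)}.
\]
Since $\omega t/s\to\infty$ and $n$ is arbitrary, $\|\ell\|_s=o(t)$. With $M_s^{1/s}\sim s/(e\beta)$, the square bracket in \eqref{renew} tends to zero. Hence $NF_\omega(t)\to0$, and $\tau_N/t_0\to\infty$ in probability.

\end{document}
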